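\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\fa}{\mathfrak a_n}
\newcommand{\fb}{\mathfrak b_n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
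\renewcommand{\Re}{\operatorname{Re}}

\title{The full phase transition for spiked eigenvalues of a renormalized\\ sample covariance matrix from several populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differences between population means create spiked eigenvalues in a pooled sample covariance matrix. We find their limiting laws on both sides of the phase transition and inside its critical window, when $p/n\to\infty$ and the common covariance matrix is general. Below the window the limit is Tracy--Widom. Inside it the limit is the Bloemendal--Vir\'ag law. Above it a central limit theorem holds as soon as the distance to the threshold is of larger order than $n^{-1/3}$. With a finite fourth moment, $p/n$ may diverge at any rate. When $p\asymp n^t$ with $t>1$, the tail condition $x^4\P(|z|>x)\to0$ suffices for all these results, and it is necessary already for the first-order limit. The proof adds the observations one at a time and uses martingale estimates in place of a local law.
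\end{abstract}

\section{Introduction}

Suppose that a sample of size $n$ in $\R^p$ is pooled from $\tau$ populations,
\begin{equation}\label{model}
x_{ij}=\mu_i+\Sigma_0^{1/2}z_{ij},\qquad 1\le i\le\tau,\quad 1\le j\le n_i,
\end{equation}
where all coordinates of the vectors $z_{ij}$ are independent copies of a standardized variable $z$. Let $X$ be the $p\times n$ data matrix and $\Phi=I_n-\mathbf 1_n\mathbf 1_n^\top/n$. The sample covariance matrix $\mathbf S_n=X\Phi X^\top/n$ has mean $(1-1/n)\Sigma_0+\Sigma_\mu$, where
\[
\Sigma_\mu=\sum_{i<j}\frac{n_in_j}{n^2}(\mu_i-\mu_j)(\mu_i-\mu_j)^\top
\]
has rank at most $\tau-1$. When $c_n=p/n\to\infty$, the natural objects are
\[
A_n=\frac{\Phi X^\top X\Phi-(\tr\Sigma_0)\Phi}{\sqrt{npb_p}},\qquad
\Sigma_x=\frac{\Sigma_0+\Sigma_\mu}{\sqrt{c_nb_p}},\qquad b_p=\frac1p\tr\Sigma_0^2 .
\]
The leading eigenvalues of $A_n$ are an increasing affine function of those of $\mathbf S_n$.

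For one population with $\Sigma_0=I$, the spectrum follows the semicircle law \cite{BY} and the largest eigenvalue tends to $2$ \cite{CP}. Tracy--Widom fluctuations with $p/n\to\infty$ are known for Gaussian data \cite{EK}, for symmetric sub-Gaussian entries \cite{FS}, and for polynomially related $p$ and $n$ when all moments are finite \cite{BKYY}. Bloemendal and Vir\'ag \cite{BV1,BV2} described the critical window of the Baik--Ben Arous--P\'ech\'e transition \cite{BBP} for real Gaussian models. In these fluctuation results the population covariance is the identity up to finite rank. For a general covariance with $p\asymp n^t$, local laws and bounds on the eigenvalue locations are given in \cite{Jing,Seo}. Seo \cite{Seo}, who treats covariance spikes, expects a transition on the scale $n^{-1/3}$ and leaves the limiting distributions open.

For several populations, and for signal-plus-noise matrices in general, most results require $p\asymp n$. In that regime, \cite{LPZZ} gives the fluctuations of well separated spikes and \cite{HHB} gives the Tracy--Widom law at a regular edge, both with all moments finite. The sharp tail condition for the Tracy--Widom law without a signal was found in \cite{DY,Yang}, after \cite{LY} for Wigner matrices. For $p/n\to\infty$, Feldman \cite{Fel} found the first-order limits under white noise.

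The closest work is that of Li, Li and Zhu \cite{LLZ}, who study \eqref{model} with $p\asymp n^t$, $t>1$. Assuming all moments, they show that an eigenvalue of $\Sigma_x$ with limit $\alpha$ produces an eigenvalue of $A_n$ with almost sure limit $\alpha+1/\alpha$ if $\alpha>1$ (a distant spike), and $2$ otherwise (a close spike). Assuming four moments, they prove a central limit theorem (CLT) for fixed $\alpha>1$. This leaves open the fluctuations of close spikes, the behaviour near $\alpha=1$, and the right moment condition.

We settle these three questions. First, the phase transition holds in probability under the condition $x^4\P(|z|>x)\to0$, and this condition is necessary. Second, the CLT extends to every distance $\gg n^{-1/3}$ from the threshold. Third, we find the joint law of the remaining leading eigenvalues, including the critical window. No assumption is made on the means. If $\E z^4<\infty$, the ratio $p/n$ may diverge arbitrarily slowly or quickly. We are not aware of an earlier proof of the third result in this generality even for $\tau=1$. We do not treat almost sure convergence, bounded $p/n$, or the fluctuations of spikes that tend to infinity.

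The proof has three parts. We add the observations one at a time and follow a resolvent along a deterministic path. This combines the barrier method \cite{BSS,CT} with the method of characteristics \cite{SW,AH}, after a linearization by the inverse covariance as in \cite{LS}. The new point is that the traces of the first three powers of the resolvent control one another. This reaches the scale $n^{-2/3}$ with no logarithmic loss and no dependence on $p$. Next, the last $O(n^{2/3})$ steps converge to the stochastic equation by which Huang and Zhang \cite{HZ} characterize the Airy line ensemble; see \cite{HXX} for other dynamics with this limit. Finally, exchangeability of the noise lets us replace the group labels by Gaussian vectors. In the critical window this produces a matrix version of the Airy--Green function of Bykhovskaya, Gorin and Sodin \cite{BGS}.

Section~\ref{sec:main} states the results, Section~\ref{sec:app} gives applications and an example, and Section~\ref{sec:proofs} contains the proofs.

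\section{Main results}\label{sec:main}

\subsection{Preliminary}

The eigenvalues of a symmetric matrix $M$ are $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $\Rightarrow$ denotes convergence in distribution. We write $\GOE_m$ for a symmetric $m\times m$ matrix with independent $N(0,1+\delta_{ij})$ entries on and above the diagonal. Let $\Theta$ be a real diagonal matrix of size $m\ge0$. By \cite{BV1,BV2}, the sequence
\begin{equation}\label{BV}
n^{2/3}\Big\{\lambda_j\Big(n^{-1/2}\GOE_n+(I_m+n^{-1/3}\Theta)\oplus0\Big)-2\Big\},\qquad j\ge1,
\end{equation}
converges in finite-dimensional distributions. We denote its limit by $(\Lambda_j^\Theta)_{j\ge1}$. For $m=0$ it is the Airy$_1$ point process $\Lambda_1>\Lambda_2>\cdots$, and $\Lambda_1$ has the Tracy--Widom law of type one.

\begin{assumption}\label{A1}
The law of $z$ does not depend on $n$, $\E z=0$, $\E z^2=1$, and
\begin{equation}\label{tail}
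\lim_{x\to\infty}x^4\,\P(|z|>x)=0 .
\end{equation}
\end{assumption}

\begin{assumption}\label{A2}
The effective ratio $c_n^*=\tr\Sigma_0^2/(n\|\Sigma_0\|^2)$ tends to infinity. If $\E z^4=\infty$, we also require $n^{\epsilon}\le c_n^*\le c_n\le n^{1/\epsilon}$ for some $\epsilon>0$ and all large $n$.
\end{assumption}

\begin{assumption}\label{A3}
The number $\tau\ge1$ is fixed and $\liminf_n\min_in_i/n>0$.
\end{assumption}

\begin{remark}
If $\|\Sigma_0\|$ and $1/b_p$ are bounded, as in \cite{LLZ}, then $c_n^*\asymp c_n$. So Assumption~\ref{A2} holds when $p\asymp n^t$ with $t>1$. The matrix $\Sigma_0$ need not be diagonal or invertible, and need not have a limiting spectral distribution.
\end{remark}

Put $\alpha_{nj}=\lambda_j(\Sigma_x)$ and $\Sigma=\Sigma_0/\sqrt{c_nb_p}$, so that $\tr\Sigma^2=n$ and $\|\Sigma\|=(c_n^*)^{-1/2}\to0$. We use the centering function of \cite{LLZ},
\[
\phi_n(\omega)=\omega+\frac1n\tr\Sigma^2(\omega-\Sigma)^{-1},\qquad\omega>\|\Sigma\|.
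\]
It is strictly convex and tends to $\omega+1/\omega$, with all derivatives, locally uniformly on $(0,\infty)$. Let $\fa$ be its minimizer and $\fb=\phi_n(\fa)$. Then $\fa\to1$ and $\fb\to2$.

\subsection{First-order convergence}

\begin{theorem}[Phase transition]\label{T1}
\textup{(i)} Let Assumptions \ref{A1}--\ref{A3} hold. For every fixed $j$ such that $\alpha_{nj}$ is bounded,
\[
\lambda_j(A_n)=\phi_n(\alpha_{nj}\vee\fa)+O_P\big(n^{-2/3}+n^{-1/2}(\alpha_{nj}-\fa)_+^{1/2}\big).
\]
In particular, if $\alpha_{nj}\to\alpha$, then $\lambda_j(A_n)$ tends in probability to $\alpha+1/\alpha$ when $\alpha>1$ and to $2$ when $\alpha\le1$.

\textup{(ii)} Let $\tau$ be fixed, let $p\asymp n^t$ with $t>1$, and let $\|\Sigma_0\|$ and $1/b_p$ be bounded. If $z$ is standardized but \eqref{tail} fails, then $\limsup_n\P(\lambda_1(A_n)>B)>0$ for every $B$, whatever the means are.
\end{theorem}

Thus, for the dimensions, covariances and means considered in \cite[Section~2]{LLZ}, the phase transition holds in probability if and only if \eqref{tail} holds.

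\subsection{CLT for distant spiked eigenvalues}

\begin{theorem}\label{T2}
Let Assumptions \ref{A1}--\ref{A3} hold. Let $\omega_n$ be a bounded sequence with $n^{1/3}(\omega_n-\fa)\to\infty$, and put $s_n=\phi_n'(\omega_n)$. Suppose that
\[
\sqrt{ns_n}\,(\alpha_{nj}-\omega_n)\to\theta_j\in[-\infty,\infty],\qquad 1\le j<\tau .
\]
Let $J=\{j:\theta_j\in\R\}$ and $\Theta=\diag(\theta_j)_{j\in J}$. Then the variables
\[
\sqrt{n/s_n}\,\{\lambda_j(A_n)-\phi_n(\omega_n)\},\qquad j\in J,
\]
converge jointly in distribution to the ordered eigenvalues of $\Theta+\GOE_{|J|}$. For $j<\tau$ outside $J$, the same variable tends to $\theta_j$ in probability.
\end{theorem}

\begin{remark}
When $\omega_n\to\alpha>1$ and $\Theta=0$, we have $s_n\to1-\alpha^{-2}$ and recover the CLT of \cite[Section~2.3]{LLZ}. For outliers of deformed Wigner matrices that overlap or approach the edge, see \cite{KY}.
\end{remark}

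\subsection{Limiting law of critical and close spiked eigenvalues}

\begin{theorem}\label{T3}
Let Assumptions \ref{A1}--\ref{A3} hold, and suppose that
\[
n^{1/3}(\alpha_{nj}-\fa)\to\theta_j\in[-\infty,\infty],\qquad 1\le j<\tau .
\]
Let $r_+=\#\{j:\theta_j=+\infty\}$, $J=\{j:\theta_j\in\R\}$ and $\Theta=\diag(\theta_j)_{j\in J}$. Then for every fixed $m$,
\[
\big(n^{2/3}\{\lambda_{r_++j}(A_n)-\fb\}\big)_{j\le m}\Rightarrow(\Lambda_j^\Theta)_{j\le m}.
\]
If $J$ is empty, in particular if $\tau=1$, the limit is the Airy$_1$ point process.
\end{theorem}

The limits $\theta_j$ always exist along subsequences. Hence Theorems \ref{T2} and \ref{T3} together describe every bounded spike.

\section{Applications and an example}\label{sec:app}

Let $l_j=\lambda_j(\mathbf S_n)$. Ratios of eigenvalue gaps are invariant under affine maps, so they can be used without estimating $\Sigma_0$. This idea is due to Onatski \cite{On}. Given a fixed bound $\bar\tau\ge\tau$, define
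\[
\hat\tau=1+\max\{j<\bar\tau:\ l_j-l_{j+1}>d_n(l_{\bar\tau}-l_{\bar\tau+1})\},\qquad\max\emptyset=0 .
\]

\begin{corollary}\label{cor}
Let Assumptions \ref{A1}--\ref{A3} hold and $d_n\to\infty$.

\textup{(i)} If $\tau=1$ or $n^{1/3}(\alpha_{n1}-\fa)\to-\infty$, then $(l_1-l_2)/(l_2-l_3)\Rightarrow(\Lambda_1-\Lambda_2)/(\Lambda_2-\Lambda_3)$ and $\P(\hat\tau=1)\to1$.

\textup{(ii)} If $\tau\ge2$ and $d_n=o\big(n^{2/3}\min\{1,(\alpha_{n,\tau-1}-\fa)_+^2\}\big)$, then $\P(\hat\tau=\tau)\to1$.
\end{corollary}

Part (i) calibrates a test of homogeneity. Part (ii) recovers the number of subgroups, for suitable $d_n$, whenever the weakest spike lies above the critical window.

As an example, take $\tau=2$ and $\Sigma_0=I$. Then $\fa=1+c_n^{-1/2}$, $\fb=2+c_n^{-1/2}$, and the regime is decided by
\[
n^{1/3}(\alpha_{n1}-\fa)=n^{1/3}\Big(\frac{n_1n_2}{n^2}\,\frac{|\mu_1-\mu_2|^2}{\sqrt{c_n}}-1\Big).
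\]
Here $\fb$ can be replaced by $2$ in Theorem~\ref{T3} only when $p\gg n^{7/3}$.

\section{Proofs}\label{sec:proofs}

Throughout, $h=n^{-1/3}$, $r=\tau-1$ and $e=n^{-1/2}\mathbf 1_n$. We write $|u|$ for the Euclidean norm, $|u|_\Sigma^2=u^\top\Sigma u$, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For a matrix $M$, $|M|_F$ is the Frobenius norm, $|M|_d=(\sum_q|M_{qq}|^2)^{1/2}$, and $N_M(x)=\#\{j:\lambda_j(M)>x\}$. ``With high probability'' means with probability tending to one.

\subsection{Reductions and quadratic forms}

Divide the data by $(c_nb_p)^{1/4}$. Let the columns of the $n\times r$ matrix $V$ be an orthonormal basis of the vectors that are constant on each group and orthogonal to $e$. The rows of $\sqrt nV$ are bounded by Assumption~\ref{A3}. The centered matrix of means equals $\sqrt n\,\Gamma V^\top$ for a matrix $\Gamma$ with $\Sigma_x=\Sigma+\Gamma\Gamma^\top$. With $Z$ the matrix whose columns are the $z_{ij}$,
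\begin{equation}\label{An}
A_n=\Phi\big(W+V\Gamma^\top\Gamma V^\top+V\tilde\Gamma^\top+\tilde\Gamma V^\top\big)\Phi,\qquad W=\frac{Z^\top\Sigma Z-(\tr\Sigma)I}{n},
\end{equation}
where $\tilde u=n^{-1/2}Z^\top\Sigma^{1/2}u$ for a vector or matrix $u$. We make three modifications.

First, if $\E z^4=\infty$, we truncate the entries at $(np)^{1/4}$ and standardize them. By \eqref{tail}, with high probability no entry is truncated. The change of mean is removed by $\Phi$. The variance changes by $o((np)^{-1/2})$, which we absorb into $\Sigma$; note that $\tr\Sigma\le\sqrt{np}$. Second, we make $\Sigma$ invertible by adding, for each $n$, a sufficiently small multiple of $I$. Third, we append a row of ones to $Z$, a row of zeros to $\Gamma$, and a diagonal entry $\|\Sigma\|$ to $\Sigma$. Then $e=\tilde u_0$ for a vector $u_0$ supported on the new coordinate with $|u_0|_\Sigma=1$.

With high probability these modifications move the eigenvalues of $A_n$ by $O(1/n)$. They move $\alpha_{nj}\vee\frac12$, $\fa$, $\fb$, and $\phi_n$ with its derivatives on $[\frac12,\infty)$, by $O(1/n)$. So they do not affect Theorems \ref{T2} and \ref{T3}. Now $\tr\Sigma^2=n+O(1)$, and the columns $\xi_1,\xi_2,\dots$ of $Z$ are independent copies of a vector $\xi$ with $\E\xi\xi^\top=I$. One coordinate of $\xi$ equals $1$, the others are independent and centered, and
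\begin{equation}\label{red}
\lim_{x\to\infty}\sup_{n,q}x^4\P(|\xi(q)|>x)=0,\qquad v:=\max_q\E\xi(q)^4=O(\log n),\qquad v^2\|\Sigma\|\to0 .
\end{equation}

For a deterministic symmetric matrix $M$, real or complex, write $Q(M)=\xi^\top M\xi-\tr M=Q_d(M)+Q_o(M)$, where $Q_d(M)=\sum_qM_{qq}(\xi(q)^2-1)$.

\begin{lemma}\label{forms}
Uniformly in the dimension of $\xi$, we have $\|u^\top\xi\|_3\le C|u|$, $\|u^\top\xi\|_4\le Cv^{1/4}|u|$,
\[
\|Q_o(M)\|_3\le C|M|_F,\qquad\|Q_o(M)\|_4\le Cv^{1/2}|M|_F,\qquad\|Q_d(M)\|_2\le v^{1/2}|M|_d,
\]
and $\E Q_o(M)Q_o(M')=2\tr MM'+O(|M|_d|M'|_d)$. For fixed $B,\epsilon>0$, we have $\P(|Q_d(M)|>\epsilon)=o(1/n)$ uniformly over $|M|_d\le Bn^{-1/2}$.
\end{lemma}

\begin{proof}
Third moments are bounded by \eqref{red}. Burkholder's inequality, applied once for linear forms and twice for $Q_o$, gives the $L^3$ and $L^4$ bounds. The second moments are computed directly.

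For the last claim let $m_q=|M_{qq}|$. By \eqref{red}, $\P(\max_qm_q\xi(q)^2>1)=o(\sum m_q^2)=o(1/n)$. Discarding the terms with $m_q\xi(q)^2>1$ changes the mean of $\sum M_{qq}\xi(q)^2$ by $O(\sum m_q^2)$. Since $\E\xi(q)^8\mathbf 1(|\xi(q)|\le x)=o(x^4)$, the remaining sum has fourth central moment $O(v^2/n^2)+o(\sum m_q^2)=o(1/n)$. Apply Markov's inequality.
\end{proof}

\subsection{Adding one observation at a time}

For a deterministic matrix $K_0>0$ define
\begin{equation}\label{flow}
\beta=1+h\tr K_0,\quad H_k=\frac h\beta\sum_{i\le k}\xi_i\xi_i^\top-K_0^{-1}-khI,\quad K_k=-H_k^{-1},\quad S_k=\frac1{\tr K_0^2}-kh^2 .
\end{equation}

\begin{proposition}\label{barrier}
Suppose that $\|K_0\|\le C_0h^2$, $C_0^{-1}\le hS_0\le C_0$ and $S_m\ge2$. There is an event $\Omega$ with $\P(\Omega^c)\le CS_m^{-1/4}+o(1)$ on which, for all $k\le m$,
\begin{gather}
K_k>0,\qquad\tr K_k^2\le2/S_k,\qquad\|K_k\|\le C/S_k,\qquad|K_k|_d\le Ch^{1/2},\label{B1}\\
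|\tr K_k-\tr K_0|\le S_m^{-1/8}/S_k .\label{B2}
\end{gather}
Moreover, for every deterministic $u$,
\begin{equation}\label{B3}
\|\mathbf 1_\Omega\,u^\top(K_m-K_0)u\|_2\le Cv^2S_m^{-1/2}\,S_0\,u^\top K_0^2u .
\end{equation}
The constant $C$ and the $o(1)$ term depend only on $C_0$ and the bounds in \eqref{red}.
\end{proposition}

\begin{proof}
\textbf{Step 1. A stopping rule.} We drop the index $k$ and write $T_j=\tr K^j$, $\Delta=T_1-\tr K_0$ and
\[
X_1=S\Delta,\qquad X_2=S^2T_2-S,\qquad X_3=S^3T_3-S_0^3\tr K_0^3-kh^3 .
\]
These vanish at $k=0$. We stop as soon as one of the inequalities
\begin{equation}\label{stop}
\max_j|X_j|\le1,\qquad|K|_d\le2S_0^{-1/2},\qquad S|K^2|_d\le h^{5/4}
\end{equation}
fails, or the event $\cE$ defined below fails. Initially $|K_0|_d\le S_0^{-1/2}$ and
\begin{equation}\label{init}
S_0^2|K_0^2|_d^2\le S_0\|K_0\|^2\le Ch^3 .
\end{equation}
Also $S_0^3\tr K_0^3\le S_0^2\|K_0\|\le C$ and $m\le Cn$. So before stopping,
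\[
|\Delta|\le1/S,\qquad|ST_2-1|\le1/S,\qquad T_3\le CS^{-3}.
\]
Hence $\|K\|\le C/S$ and $T_j\le CS^{-j}$ for $j\ge3$. We use $h\le C/S$ and $v=O(\log n)$ without comment.

\textbf{Step 2. One increment.} In this step all expectations are conditional on the past, and $\xi=\xi_{k+1}$. Put
\[
L=K(I+hK)^{-1},\qquad t_j=\tr L^j,\qquad Q_j=Q(L^j),\qquad\delta=\xi^\top L\xi-\tr K_0 .
\]
Then $0\le L^j\le K^j$, $K^j=L^j+jhL^{j+1}+O(h^2L^{j+2})$ and $\delta=Q_1+\Delta+O(h/S)$. By Lemma~\ref{forms} and \eqref{stop},
\[
\|\delta\|_2\le C(S^{-1/2}+vh^{1/2}),\qquad\|Q_j\|_2\le CS^{-j}\quad(j=2,3,4).
\]
Let $\cE=\{|Q_1|\le1/(4h),\ |Q_2|\le h^{-3/4}/S\}$. Use fourth moments for $Q_o(L)$ and $Q_o(L^2)$, the last claim of Lemma~\ref{forms} for $Q_d(hL)$, and the second moment for $Q_d(L^2)$. This gives
\begin{equation}\label{bad}
\P(\cE^c)\le o(h^3)+Cv^2h^3S^{-2}.
\end{equation}
On $\cE$ we have $h|\delta|\le1/2$. By the Sherman--Morrison formula, $K_{k+1}$ then equals
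\[
K^+=L+h\kappa\,L\xi\xi^\top L>0,\qquad\kappa=\mathbf 1_\cE/(1-h\delta)\in[0,2].
\]
On $\cE^c$ we take $K^+=L$ as the final value of the stopped process.

Write $\kappa=1+h\chi$. Then $|\chi|\le2|\delta|+\mathbf 1_{\cE^c}/h$ and $\chi=\delta+h\delta\chi-\mathbf 1_{\cE^c}/h$. Therefore
\begin{equation}\label{chi}
\|\chi\|_2\le C(S^{-1/2}+vh^{1/2})\le CS^{-1/4},\qquad\E\chi=\Delta+O(S^{-3/2}).
\end{equation}
For $j=2,3,4$ let $R_j=\kappa\,\xi^\top L^j\xi-t_j=\kappa Q_j+h\chi t_j$. Since $\E\kappa Q_j=h\E\chi Q_j$,
\begin{equation}\label{R}
\|R_j\|_2\le CS^{-j},\qquad|R_2|\le Ch^{-3/4}/S,\qquad\E R_j=h\Delta T_2\mathbf 1_{j=2}+O(hS^{-j-1/4}).
\end{equation}
Expanding the traces of the powers of $K^+$ gives
\begin{align*}
T_1^+-T_1&=hR_2+O(h^2S^{-3}),\\
T_2^+-T_2&=2hR_3+h^2(t_2+R_2)^2+O(h^2S^{-4}),\\
T_3^+-T_3&=3hR_4+3h^2(t_2+R_2)(t_3+R_3)+h^3(t_2+R_2)^3+O(h^2S^{-5}).
\end{align*}
Write $\cO(a)$ for a random variable with mean $O(h^2S^{-5/4}a)$ and second moment $O(h^2S^{-2}a^2)$. Multiply out the products and use \eqref{R}. For means, bound two factors $R_j$ by Cauchy--Schwarz. For second moments, bound one factor in $L^2$. Any further factors can be taken to be $R_2$ and are bounded uniformly. We obtain
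\begin{gather*}
T_1^+-T_1=h^2\Delta T_2+\cO(S^{-1}),\qquad T_2^+-T_2=h^2T_2^2+\cO(S^{-2}),\\
T_3^+-T_3=3h^2T_2T_3+h^3T_2^3+\cO(S^{-3}).
\end{gather*}
Since $S^+=S-h^2$, the increments of $X_1,X_2,X_3$ are, up to $\cO(1)$,
\[
h^2\Delta(ST_2-1),\qquad h^2(ST_2-1)^2,\qquad 3h^2S^2T_3(ST_2-1)+h^3\{(ST_2)^3-1\}.
\]
Each is $O(h^2S^{-2})$. Hence
\begin{equation}\label{Xinc}
X_j^+-X_j=\cO(1),\qquad j=1,2,3 .
\end{equation}

Now fix $u$, and let $y=u^\top K^2u$ and $\psi_j=u^\top L^j\xi$. Then
\[
y^+-y=2h(\kappa\psi_1\psi_2-\E\psi_1\psi_2)+h^2\kappa^2(t_2+Q_2)\psi_1^2+O(h^2S^{-2}y).
\]
The product $\psi_1\psi_2$ is a quadratic form whose matrix has trace and Frobenius norm $O(y/S)$. Its diagonal has norm at most $|L^2|_d^{1/2}y$, because $(L^2u)_q^2\le(L^2)_{qq}\,y$. So $\|\psi_1\psi_2\|_2\le Cy/S$, and the first term is $\cO(y)$ by \eqref{chi}. Next, $\|\psi_1^2\|_2\le Cv^{1/2}y$ and
\[
\E\psi_1^2|Q_2|\le\|\psi_1\|_3^2\|Q_o(L^2)\|_3+\|\psi_1^2\|_2\|Q_d(L^2)\|_2\le CyS^{-2}.
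\]
Together with $|\kappa^2-1|\le3h|\chi|$ and $\kappa|Q_2|\le2h^{-3/4}/S$, this shows that the second term is $h^2T_2y+\cO(y)$. Thus $X_u=Sy$ satisfies
\begin{equation}\label{Xu}
X_u^+-X_u=\cO(X_u).
\end{equation}
Finally, $u^\top(K^+-K)u=h(\kappa\psi_1^2-\E\psi_1^2)+O(h^2y/S)$. By the first bound in \eqref{chi},
\begin{equation}\label{uKu}
|\E u^\top(K^+-K)u|\le Cv^2h^2S^{-3/2}X_u,\qquad\E\{u^\top(K^+-K)u\}^2\le Cvh^2S^{-2}X_u^2 .
\end{equation}

\textbf{Step 3. Summation.} All processes are now stopped, and maxima are over $k\le m$. For $a>1$ we have $\sum_{k<m}h^2S_k^{-a}\le CS_m^{1-a}$. Doob's decomposition and inequality, applied to \eqref{Xinc}, give $\|\max_k|X_j|\|_2\le CS_m^{-1/4}$.

By \eqref{Xu}, $\E X_u^2$ grows by a factor at most $1+Ch^2S_k^{-5/4}$ in step $k$, so it stays below $CX_u(0)^2$. Doob's inequality, with \eqref{Xu} and \eqref{uKu}, then gives
\[
\|\max_kX_u\|_2\le CX_u(0),\qquad\|\max_k|u^\top(K_k-K_0)u|\|_2\le Cv^2S_m^{-1/2}X_u(0).
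\]
Square these bounds, sum over the coordinate vectors $u$, and use \eqref{init}:
\[
\E\max_kS_k^2|K_k^2|_d^2\le Ch^3,\qquad\E\max_k|K_k-K_0|_d^2\le Cv^4h^3 .
\]
So the last two conditions in \eqref{stop} fail with probability $o(1)$. The sum of \eqref{bad} over $k$ is also $o(1)$. Let $\Omega$ be the event that the process is not stopped by time $m$ and $\max_{j,k}|X_j|\le S_m^{-1/8}$. It has all the stated properties.
\end{proof}

\subsection{Random sesquilinear forms}

Let $G(x)=(x-W)^{-1}$ and $\bar g(x)=n^{-1}\tr G(x)$. For bounded $\omega\ge\fa$, put $s=\phi_n'(\omega)\asymp\omega-\fa$ and choose
\begin{equation}\label{K0}
K_0=h^2\Sigma(\omega-\Sigma)^{-1}.
\end{equation}
Then $\|K_0\|=o(h^2)$, and direct computation gives
\begin{equation}\label{dict}
hS_0=\frac1{1-s},\quad S_n=\frac{s}{h(1-s)},\quad\omega\beta=\phi_n(\omega)+\frac{\tr\Sigma}n,\quad-H_n=\frac{\omega\beta\Sigma^{-1}-ZZ^\top/n}{h^2\beta}.
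\end{equation}

\begin{lemma}\label{sesq}
Let $\omega$ be bounded with $(\omega-\fa)/h\to\infty$. Put $x=\phi_n(\omega)$, $G=G(x)$ and $\rho=(ns)^{-1/2}$. Then $G>0$ with high probability, and for deterministic $u,u'$,
\begin{gather}
\tilde u^\top G\tilde u'=u^\top\Sigma(\omega-\Sigma)^{-1}u'+O_P(v^2\rho|u|_\Sigma|u'|_\Sigma),\qquad|G\tilde u|^2=O_P(v^2|u|_\Sigma^2/s),\label{iso}\\
\max_i|G_{ii}-1/\omega|=o_P(1),\qquad\bar g(x)=1/\omega+o_P(\rho),\label{avg}\\
n^{-1}\tr G^2=(1+o_P(1))/(\omega^2s),\qquad\|G\|=O_P(s^{-2}).\label{sq}
\end{gather}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{barrier} with $m=n$. Here $S=S_n\to\infty$ and $\rho\asymp hS^{-1/2}=o(s)$. By \eqref{dict}, $K_n>0$ is equivalent to $G>0$, and
\[
\tilde u^\top G\tilde u'=u^\top\big(\omega h^{-2}\Sigma^{-1/2}K_n\Sigma^{-1/2}-I\big)u',\qquad\omega\beta G=I+\frac h\beta Z^\top K_nZ .
\]
The first part of \eqref{iso} follows from \eqref{B3} and polarization. Let $x'=\phi_n((\omega+\fa)/2)$, so that $x-x'\asymp s^2$. With high probability $G(x')>0$. Then $\|G\|\le1/(x-x')$ and $(x-x')G^2\le G(x')-G$. The first part of \eqref{iso}, used at $x$ and $x'$, gives the second.

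For $B\subset\{1,\dots,n\}$ let $K^B=(-H_n+\frac h\beta\sum_{i\in B}\xi_i\xi_i^\top)^{-1}$, which is independent of $(\xi_i)_{i\in B}$. Let $\Omega_B$ be the event that $K^B$ satisfies \eqref{B1} with $k=n$. On $\Omega$ we have $0<K^B\le K_n$, so $\Omega\subset\Omega_B$. Write $K^i=K^{\{i\}}$, and $Q^i$ for the form $Q$ built from $\xi_i$. By Sherman--Morrison,
\[
G_{ii}=\frac1{\omega(1-h\delta_i)},\qquad\delta_i=\xi_i^\top K^i\xi_i-\tr K_0 .
\]
On $\Omega$ the matrix $K_n-K^i$ has rank one and norm at most $C/S$. So $\delta_i=Q^i(K^i)+O(1/S)$ by \eqref{B2}. Lemma~\ref{forms}, applied conditionally on $K^i$, gives
\[
\P(\Omega,\ h|\delta_i|>\epsilon)\le o(1/n)+Cv^2h^4=o(1/n),\qquad\E\mathbf 1_\Omega\delta_i^2\le C .
\]
This proves the first part of \eqref{avg}, and also
\[
\omega\bar g(x)-1=\frac hn\sum_iQ^i(K^i)+O_P(h/S).
\]

Partition the indices into blocks $B$ of size $\asymp S^{1/2}$. Given $K^B$, the variables $Q^i(K^B)$, $i\in B$, are independent and centered. On $\Omega_B$ their average has conditional $L^2$ norm at most
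\[
CS^{-1/4}(S^{-1/2}+\sqrt{vh})\le CS^{-5/8}.
\]
For $i\in B$, on $\Omega_{\{i\}}$, the matrix $K^i-K^B$ lies between $0$ and $K^i$ and has rank less than $|B|$. Its Frobenius norm is therefore $O(S^{-3/4})$, and its diagonal has norm $O(\min\{h^{1/2},S^{-3/4}\})=O(h^{1/12}S^{-5/8})$. So $Q^i(K^i-K^B)$ also has conditional $L^2$ norm $O(S^{-5/8})$. Hence $\E\mathbf 1_\Omega|n^{-1}\sum_iQ^i(K^i)|\le CS^{-5/8}$, which completes \eqref{avg}.

Finally, $\bar g$ is convex to the right of the spectrum and $-\bar g'=n^{-1}\tr G^2$. By \eqref{avg}, the difference quotients of $-\bar g$ between $x$ and $\phi_n(\omega\pm\epsilon(\omega-\fa))$ equal $(1+O(\epsilon)+o_P(1))/(\omega^2s)$. Let $\epsilon\to0$.
\end{proof}

\subsection{The edge of the noise matrix}

A Nevanlinna function is a holomorphic map of the upper half plane into its closure. It is \emph{particle-generated} if its representing measure is a locally finite sum of unit masses. It is \emph{$(\mathfrak d,C_*)$-Airy-like} if, in addition, all its poles are at most $C_*$ and
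\begin{equation}\label{airylike}
|Y(w)-\sqrt w|\le\frac{C_*(\Im\sqrt w)^{1-\mathfrak d}}{\Im w}\quad\text{whenever}\quad\Im w\ge C_*\sqrt{(\Re w)_++1}.
\end{equation}
We use the real symmetric case of the main theorem of \cite{HZ}.

\begin{theorem}[Huang and Zhang]\label{HZ}
Let $(Y_t)_{t\in\R}$ be random particle-generated Nevanlinna functions, continuous in $t$ for locally uniform convergence. Suppose that, for $w,w'\in\C\setminus\R$,
\begin{equation}\label{SDE}
\begin{gathered}
dY_t(w)=dM_t(w)+\big(\tfrac12Y_t''(w)+Y_t(w)Y_t'(w)-\tfrac12\big)dt,\\
d\langle M(w),M(w')\rangle_t=2\,\partial_w\partial_{w'}\frac{Y_t(w)-Y_t(w')}{w-w'}\,dt,
\end{gathered}
\end{equation}
where $M$ is a continuous martingale and the bracket is extended to $w=w'$ by continuity. Suppose also that, for some $\mathfrak d>0$ and some $t_j\to-\infty$, $Y_{t_j}$ is $(\mathfrak d,C_{*,j})$-Airy-like with $(C_{*,j})$ tight. Then the poles of $Y_t$ form the Airy$_1$ line ensemble. In particular, the poles of $Y_0$ have the law of $(\Lambda_j)$.
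\end{theorem}

\begin{proposition}\label{airy}
If $\|K_0\|=o(h^2)$ and $S_0=1/h+o(1)$, then $(\lambda_j(H_n))_{j\le m}\Rightarrow(\Lambda_j)_{j\le m}$ for every $m$.
\end{proposition}

\begin{proof}
Continue the sequence $\xi_i$ beyond $i=n$. Put $f_k(w)=\tr(w-H_k)^{-1}-\tr K_0$, and measure time by $t=(k-n)h^2$.

\textbf{Step 1. Real barriers.} Fix $\sigma\in\R$. For $|w|=O(1/h)$ we have $f_0(w)=-(w/S_0)(1+o(h))$. So $f_0(w_0)=-\sigma$ for some $w_0=\sigma/h+o(1)$. Let $\lambda=1/(1+h\sigma)$, and start \eqref{flow} from $K_0^\sigma=\lambda(K_0^{-1}+w_0)^{-1}$. Then $\beta^\sigma=\lambda\beta$, and therefore
\[
K_k^\sigma=\lambda(w_k-H_k)^{-1},\qquad w_k=w_0-kh^2\sigma\lambda,\qquad\tr K_k^\sigma-\tr K_0^\sigma=\lambda(f_k(w_k)+\sigma).
\]
Uniformly for bounded $t$,
\begin{equation}\label{path}
w_k=\sigma^2-t\sigma+o(1),\qquad S_k^\sigma=2\sigma-t+o(1).
\end{equation}
For large $n$, Proposition~\ref{barrier} applies to $K^\sigma$ with $C_0=2$.

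\textbf{Step 2. Diffusion limit.} Fix $T$ and $B$. On $|t|\le T$, stop when $|f_k(\ii)|>B$ or when $D_k=(I+H_k^2)^{-1/2}$ has $|D_k|_d>h^{2/5}$. On the event $\Omega$ for $K^\sigma$ we have $D_k\le C_{\sigma,T}K_k^\sigma$ and $|f_k(\ii)|\le C_{\sigma,T}$. Since $\sigma$ can be large, the second criterion is met with probability $o(1)$. The upper limit of the probability of the first tends to zero as $B\to\infty$.

Fix $w\notin\R$. Put $L=(w+h-H_k)^{-1}$, and define $t_j,Q_j,\delta$ as before. Before stopping, $|D_k|_F^2=-\Im f_k(\ii)\le B$. So $f_k(w)$ and $|L|_F$ are bounded, and $|L|_d+|L^2|_d=O(h^{2/5})$, locally uniformly in $w$. By Lemma~\ref{forms}, conditionally on the past, $Q_o(L^j)$ is bounded in $L^3$ and $Q_d(L^j)\to0$ in $L^2$ for $j=1,2$. Hence $|Q_1|^2$ and $|Q_2|^2$ are uniformly integrable, and
\[
\E Q_1Q_2=2t_3+o(1),\qquad\E Q_2(w)Q_2(w')=2\tr L(w)^2L(w')^2+o(1).
\]
Also $\P(|Q_1|>h^{-3/4})\le C(v^2h^3+vh^{23/10})=o(h^2)$. So with high probability $h\delta=O(h^{1/4})$ in all $O(h^{-2})$ steps. By Sherman--Morrison,
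\begin{align*}
f_{k+1}(w)-f_k(w)&=\frac{h(t_2+Q_2)}{1-h\delta}-ht_2-h^2t_3+O(h^3)\\
&=hQ_2+h^2(t_2+Q_2)\delta\,(1+O(h^{1/4}))-h^2t_3+O(h^3),
\end{align*}
where $\delta=f_k(w+h)+Q_1$. Uniform integrability gives the law of large numbers for the second term, and the Lindeberg condition for the martingale $h\sum Q_2$. Up to a uniform error $o_P(1)$, the process $f_k(w)$ is thus the sum of its initial value, this martingale, and a drift with rate
\[
t_2f_k+t_3=-f_kf_k'+\tfrac12f_k''+o(1).
\]

The drift and bracket rates are bounded. By the limit theory for martingales \cite[Chapters VI and IX]{JS}, the stopped processes are tight, their limits are continuous, and the decomposition and brackets pass to the limit. By Montel's theorem the tightness is locally uniform in $w$. Let $B,T\to\infty$, take any subsequential limit $f^{(t)}$, and put
\[
Y_t(w)=-f^{(t)}(w-t^2/4)-t/2 .
\]
Then $Y$ satisfies \eqref{SDE} with a continuous local martingale $M$. Convergence of Nevanlinna functions implies vague convergence of their measures, so each $Y_t$ is particle-generated.

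\textbf{Step 3. Estimates near the positive axis.} Use Step 1 with $\sigma=\sqrt x+t/2$, so that $S_k^\sigma\to2\sqrt x$. By \eqref{B1}, the point $w_k$ stays away from the spectrum, so the estimates pass to the limit. For all $t\in\R$ and $x\ge2$, with probability at least $1-Cx^{-1/8}$,
\begin{equation}\label{real}
Y_t\text{ has no pole in }[x,\infty),\qquad|Y_t(x)-\sqrt x|\le Cx^{-9/16},\qquad Y_t'(x)\le Cx^{-1/2}.
\end{equation}
Here and below the constants do not depend on $t$.

Let $R$ be large. By \eqref{real} at $R/4$, the function $Y_t(w)-\sqrt w$ is holomorphic and $O(R^{1/2})$ on $|w-R|\le R/2$. Interpolate it by a polynomial at the points $R+jR^{9/10}/20$, $1\le j\le20$, and use \eqref{real} at these points. On $|w-R|\le3R^{9/10}$, Hermite's formula bounds the interpolation error by $CR^{1/2}(R^{-1/10})^{20}$. So, with probability at least $1-CR^{-1/8}$,
\begin{equation}\label{disc}
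|Y_t(w)-\sqrt w|\le CR^{-9/16}\quad\text{for}\quad|w-R|\le3R^{9/10}.
\end{equation}

\textbf{Step 4. Propagation.} Write $\eta=\Im w$ and $b=\Im\sqrt w$. We claim that, with probability at least $1-CR^{-1/8}$,
\begin{equation}\label{prop}
\eta\,|Y_t(w)-\sqrt w|\le2(bR^{-1/20}+\log^2R)\quad\text{if}\quad|w|\le R^{4/5},\ \ \eta\ge1,\ \ b\eta\ge\log^3R .
\end{equation}
Both \eqref{SDE} and \eqref{disc} are invariant under time shifts, so it suffices to prove this at time $0$.

Fix such a $w$. For $-2\sqrt R\le t\le0$ put
\[
w_t=(\sqrt w-t/2)^2,\qquad\eta_t=\Im w_t=\eta-bt,\qquad U_t=\eta_t\big(Y_t(w_t)-\sqrt{w_t}\big).
\]
Let $u_*=bR^{-1/20}+\log^2R$, which is $o(b\eta)$ as $R\to\infty$. Work on the event \eqref{disc} at time $-2\sqrt R$. The path starts in that disc, so initially $|U|\le CbR^{-1/16}=o(u_*)$. By \eqref{SDE},
\[
dU_t=\eta_t\,(dM_t)(w_t)+\big\{\tfrac12\eta_tY_t''(w_t)+U_t\big(Y_t'(w_t)-b/\eta_t\big)\big\}dt .
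\]
The Nevanlinna representation gives, at $w_t$,
\[
|Y'|\le\Im Y/\eta_t,\qquad|Y''|\le2\Im Y/\eta_t^2,\qquad d\langle M,\overline M\rangle\le2\Im Y\,\eta_t^{-3}dt .
\]
Until $|U|$ reaches $u_*$, we have $\Im Y\le b+u_*/\eta_t\le2b$. It\^o's formula then gives
\[
d|U_t|^2\le dN_t+C(u_*b/\eta_t+u_*^3/\eta_t^2)\,dt,\qquad d\langle N\rangle_t\le Cu_*^2\,b\,\eta_t^{-1}dt,
\]
for a continuous martingale $N$. Since $\int b\,dt/\eta_t\le C\log R$ and $\int dt/\eta_t^2\le1/(b\eta)$, the total drift is $o(u_*^2)$. By the exponential martingale inequality, $|U|$ reaches $u_*$ with probability at most $\exp(-cu_*^2/\log R)\le\exp(-c\log^3R)$. A union bound over an $R^{-3}$-net, with the bound on $Y'$ between net points, proves \eqref{prop}.

\textbf{Step 5. Conclusion.} Nevanlinna functions satisfy $|Y(\ii)|\le Cy|Y(\ii y)|$ for $y\ge1$. So \eqref{prop} at $w=\ii\log^3R$ gives $\P(|Y_t(\ii)|>\log^5R)\le CR^{-1/8}$. The brackets in \eqref{SDE} are therefore integrable, and $M$ is a martingale.

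Apply \eqref{prop} with $R=2^j$, and \eqref{real}--\eqref{disc} with $R=(j/10)^{10}$. The failure probabilities are summable, uniformly in $t$. So these estimates hold for all $j$ beyond a random index that is tight in $t$. Let $|w|$ be large and $\eta\ge1$. If $b\ge|w|^{1/4}$, use \eqref{prop} with $R\asymp|w|^{5/4}$. If $b<|w|^{1/4}$, then $w$ is within $2|w|^{3/4}$ of the positive axis and lies in one of the discs \eqref{disc}. In both cases $|Y_t(w)-\sqrt w|\le Cb^{9/10}/\eta$, since $b\le|w|^{1/2}$ and $\eta\le2b|w|^{1/2}$. A large $C_*$ excludes the remaining $w$ from \eqref{airylike}.

Thus Theorem~\ref{HZ} applies with $\mathfrak d=1/10$. Along the subsequence, the eigenvalues of $H_n$ converge vaguely to the poles of $Y_0$. By Step 1, $\lambda_1(H_n)$ is bounded above in probability. This proves the proposition.
\end{proof}

\begin{corollary}\label{null}
Let $\ell_j=h^{-2}(\lambda_j(W)-\fb)$. Then $(\ell_j)_{j\le m}\Rightarrow(\Lambda_j)_{j\le m}$ for every $m$.
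\end{corollary}

\begin{proof}
We first show that, with high probability,
\begin{equation}\label{upper}
n^{-1}Z^\top\Sigma^2Z\le(1+o(1))I .
\end{equation}
Add $n$ independent coordinates to $\xi$. Apply Proposition~\ref{barrier} to $\frac12h^2(\Sigma^2/\epsilon\oplus I_n)$, where $\epsilon=\|\Sigma\|$. For this initial matrix $S_n\asymp1/h$, $\beta\sim1/(2\epsilon)$, and $(K_0^{-1}+nh)^{-1}\ge\frac{h^2}{2\epsilon(1+\epsilon)}\Sigma^2\oplus0$. Positivity of $K_n$ means that $\frac h\beta Z^\top(K_0^{-1}+nh)^{-1}Z<I$ for the enlarged $Z$. This gives \eqref{upper}.

Now take \eqref{K0} with $\omega=\fa$, so that $S_0=1/h$. Let $H^{(w)}$ be the matrix $H_n$ built from $K_0/(1+h^2w)$. The matrix $w-H^{(w)}$ is a positive multiple of $\fa(\beta+h^2w)\Sigma^{-1}-ZZ^\top/n$. Hence $N_W(\fb+\fa h^2w)=N_{H^{(w)}}(w)$. Proposition~\ref{airy} applies to $H^{(w)}$, so
\begin{equation}\label{marg}
N_W(\fb+h^2w_n)\Rightarrow\#\{j:\Lambda_j>w\}\quad\text{whenever }w_n\to w .
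\end{equation}

To get joint convergence we compare with the single matrix $H=H^{(0)}$. By \eqref{dict},
\[
N_H(w)=N_{W-h^2wO}(\fb),\qquad O=n^{-1}Z^\top\Sigma^2(\fa+h^2w\Sigma)^{-1}Z .
\]
By \eqref{upper}, $0\le O\le(1+o(1))I$ with high probability. So for a deterministic sequence $w_n\to w$, the counts $N_H(w)$ and $N_W(\fb+h^2w_n)$ are ordered with high probability, in a direction fixed by the sign of $w$. Two ordered integer variables with the same limit law are equal with high probability. Using this twice, \eqref{marg} gives $N_W(\fb+h^2w)=N_H(w)$ with high probability for each $w$. The corollary follows from Proposition~\ref{airy}.
\end{proof}

\subsection{Randomly permuted labels}

The columns of $Z$ are exchangeable. So we may permute the rows of $V$ uniformly at random, independently of $Z$, without changing the law of the spectrum of $A_n$. We do so from now on. For deterministic $a$,
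\begin{equation}\label{lin}
\E|V^\top a|^2\le r|a|^2/(n-1).
\end{equation}

\begin{lemma}\label{labels}
Consider finitely many deterministic symmetric $n\times n$ matrices $M$ with $\tr M=0$ and $|M|_F=O(1)$. Suppose that $|M|_d$, $|Me|$ and the largest row norm of $M$ tend to zero. Let $\mathcal N$ be an $n\times r$ standard Gaussian matrix. Then the bounded Lipschitz distance between the joint laws of the matrices $nV^\top MV$ and of the matrices $\mathcal N^\top M\mathcal N$ tends to zero.
\end{lemma}

\begin{proof}
In both forms the diagonal of $M$ contributes mean zero and variance $O(|M|_d^2)$. So we may assume that the diagonal vanishes. For $a,b\perp e$ permuted by the same uniform permutation $\pi$,
\begin{equation}\label{perm}
\E(a_\pi^\top Mb_\pi)^2\le Cn^{-2}|a|^2|b|^2|M|_F^2 .
\end{equation}
Indeed, expand the square and group the terms by their number $j\in\{2,3,4\}$ of distinct indices. Since $a$ and $b$ sum to zero, inclusion--exclusion bounds each mixed moment by $Cn^{-j}|a|^2|b|^2$. By Cauchy--Schwarz, the corresponding coefficients have absolute sum at most $Cn^{j-2}|M|_F^2$.

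Let $\cL'$ have independent rows drawn from the empirical law of the rows of $\sqrt nV$. These rows are bounded and centered, with covariance $I_r$. Change $O_P(\sqrt n)$ of them to restore the group sizes, and then permute both arrays by the same uniform permutation. This couples $\cL'$ with $\cL=\sqrt nV$ so that $|\cL-\Phi\cL'|_F=O_P(n^{1/4})$. By \eqref{perm}, replacing $\cL$ by $\Phi\cL'$ changes $\cL^\top M\cL$ by $O_P(n^{-1/4})$. Removing $\Phi$ changes it by $O_P(|Me|)$.

Finally, replace the rows of $\cL'$ by Gaussian rows one at a time, as in \cite{Ro}. The form is affine in each row, and two moments match. For a smooth test function, the total error is at most a constant times the sum of the cubed row norms of the matrices $M$. This tends to zero.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

We find the joint limit of the counts $N_{A_n}(x)$ at finitely many points $x$, chosen as follows for fixed real $w$.
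\begin{itemize}
\item For Theorem~\ref{T2}: $s=s_n$, $\rho=(ns)^{-1/2}$, $\omega=\omega_n+\rho w$ and $x=\phi_n(\omega)$. Since $\rho=o(s)$, we have $\phi_n'(\omega)\sim s$ and $x=\phi_n(\omega_n)+\sqrt{s/n}\,(w+o(1))$.
\item For Theorem~\ref{T3}: $s=\rho=h$, $\omega=\omega_n=\fa$ and $x=\fb+h^2w$.
\end{itemize}
In both cases put $G=G(x)$, $r_+=\#\{j:\theta_j=+\infty\}$ and
\[
F_n(w)=\rho^{-1}\omega^2(V^\top GV-\omega^{-1}I).
\]

\textbf{Step 1. Estimates at the edge.} In the second case let $x_*=\fb+h^2\sigma_n^2$ with $\sigma_n\to\infty$ slowly. By Corollary~\ref{null}, $\|G\|=O_P(h^{-2})$. With $|\cdot|$ the absolute value of a symmetric matrix, it follows that
\[
|G|\le O_P(\sigma_n^2)\,G(x_*),\qquad|G-G(x_*)|\le O_P(\sigma_n^4h^2)\,G(x_*)^2 .
\]
Apply Lemma~\ref{sesq} at $x_*$. Since $\sigma_n$ may grow arbitrarily slowly, its powers can be dropped from the resulting $O_P$ bounds. So \eqref{iso} holds in the second case too, and
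\begin{equation}\label{edge}
\max_i|G_{ii}|=O_P(1),\qquad\max_i(G^2)_{ii}=O_P(h^{-2}),\qquad\tr G^2=O_P(h^{-4}).
\end{equation}

\textbf{Step 2. The limit of $F_n$.} By \eqref{iso}--\eqref{sq} and \eqref{edge}, the matrices $M=(G-\bar g(x)I)/(n\rho)$ satisfy the hypotheses of Lemma~\ref{labels} in probability. Apply it conditionally on $Z$, and rotate to an eigenbasis of $W$. Jointly in $w$ and with the spectrum of $W$, we may replace $F_n(w)$ by
\begin{equation}\label{F}
\omega^2\,\frac{\bar g(x)-1/\omega}{\rho}\,I+\omega^2\sum_jm_j(\nu_j\nu_j^\top-I),\qquad m_j=\frac{(x-\lambda_j(W))^{-1}-\bar g(x)}{n\rho}.
\end{equation}
Here the $\nu_j$ are independent $N(0,I_r)$ vectors, independent of $Z$.

In the first case the first term is $o_P(1)$ by \eqref{avg}. By \eqref{sq}, $\max_j|m_j|=O_P((ns^3)^{-1/2})=o_P(1)$ and
\[
\omega^4\sum_jm_j^2=\omega^2(1-s)+o_P(1)=1+o_P(1).
\]
Changing $w$ changes $M$ by $O_P(\rho/s)=o_P(1)$ in Frobenius norm. By Lyapunov's theorem, the $F_n(w)$ converge jointly to a single matrix $F(w)\equiv\GOE_r$.

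In the second case $\omega\to1$ and $m_j=(w-\ell_j)^{-1}-h^2\bar g(x)$. The last term contributes $O_P(h^2\sqrt n)=o_P(1)$ to \eqref{F}. For fixed $\sigma>0$, the solution $\omega_\sigma>\fa$ of $\phi_n(\omega_\sigma)=\fb+h^2\sigma^2$ is $\fa+h(\sigma+o(1))$. Lemma~\ref{sesq} holds along every slowly diverging sequence of $\sigma$. Hence
\[
h^{-1}\{\bar g(\fb+h^2\sigma^2)-1/\fa\}+\sigma\qquad\text{and}\qquad\sum_j(\sigma^2-\ell_j)^{-2}
\]
tend to zero in probability as $n\to\infty$ and then $\sigma\to\infty$. The first fact shows that, in this double limit, \eqref{F} differs negligibly from
\begin{equation}\label{AG}
\Big\{-\sigma+\sum_j\Big(\frac1{w-\ell_j}-\frac1{\sigma^2-\ell_j}\Big)\Big\}I+\sum_j\frac{\nu_j\nu_j^\top-I}{w-\ell_j}.
\end{equation}
The second fact, with Corollary~\ref{null}, shows that $\sum_{j>m}\ell_j^{-2}\to0$ in probability as $n\to\infty$ and then $m\to\infty$. This controls the tails of both series. So for fixed $\sigma$, \eqref{AG} converges, jointly with $(\ell_j)$, to the same expression with $\Lambda_j$ in place of $\ell_j$. By the first fact these limits are Cauchy in probability as $\sigma\to\infty$. Call their limit $F(w)$. Then $((\ell_j),F_n(w))\Rightarrow((\Lambda_j),F(w))$, jointly in $w$.

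\textbf{Step 3. Counting eigenvalues.} By \eqref{iso}, $e^\top Ge=1/\omega+o_P(1)$. When $e^\top Ge>0$, the compression of $x-W$ to $e^\perp$ has $N_W(x)$ negative eigenvalues, and its inverse is $G^c=G-Gee^\top G/(e^\top Ge)$. The perturbation in \eqref{An} is $UBU^\top$, where
\[
U=(V,\tilde\Gamma),\qquad B=\begin{pmatrix}\Gamma^\top\Gamma&I\\I&0\end{pmatrix},\qquad B^{-1}=\begin{pmatrix}0&I\\I&-\Gamma^\top\Gamma\end{pmatrix}.
\]
The matrix $B^{-1}$ has $r$ negative eigenvalues. By additivity of inertia under Schur complements, $B^{-1}-U^\top G^cU$ has $N_{A_n}(x)-N_W(x)+r$ negative eigenvalues. Suppose that $P=V^\top G^cV>0$. One more Schur complement gives
\begin{equation}\label{count}
N_{A_n}(x)=N_W(x)+N_D(0),
\end{equation}
where
\[
D=\Gamma^\top\Gamma+\tilde\Gamma^\top G^c\tilde\Gamma-(I-V^\top G^c\tilde\Gamma)^\top P^{-1}(I-V^\top G^c\tilde\Gamma).
\]

Let $\Xi(a)=\Gamma^\top(I-\Sigma/a)^{-1}\Gamma$ for $a\ge1/2$. Choose the basis $V$ so that $\Xi(\omega_n)=\diag(d_1,\dots,d_r)$ with $d_1\ge\dots\ge d_r$. The columns of $\Gamma$ satisfy $|\Gamma_j|_\Sigma^2\le\|\Sigma\|d_j$ and vanish on the support of $u_0$. By \eqref{iso}, \eqref{lin} and \eqref{red},
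\[
V^\top Ge=O_P(v\rho),\qquad e^\top G\tilde\Gamma_j=O_P(v\rho\sqrt{d_j}),\qquad V^\top G\tilde\Gamma_j=o_P(\rho)\sqrt{d_j},
\]
and $\Gamma_j^\top\Gamma_l+\tilde\Gamma_j^\top G\tilde\Gamma_l=d_j\delta_{jl}+o_P(\rho)\sqrt{d_jd_l}$. Since $v^2\rho\to0$, we get $P=\omega^{-1}I+\rho\omega^{-2}F_n(w)+o_P(\rho)$. So $P>0$ with high probability, and
\begin{equation}\label{D}
\frac{D_{jl}}\rho=\frac{d_j-\omega}{\rho}\,\delta_{jl}+F_n(w)_{jl}+o_P\Big(\sqrt{(1+d_j)(1+d_l)}\Big).
\end{equation}

It remains to relate $d_j$ to $\alpha_{nj}$. The matrices $a-\Sigma_x$ and $a-\Xi(a)$ have the same numbers of negative and zero eigenvalues. So $\lambda_j(\Xi(a))-a$ has the sign of $\alpha_{nj}-a$. Moreover, $\Xi(a)\le(1+C\|\Sigma\|\,|1/a-1/a'|)\,\Xi(a')$. Comparing $\omega_n$ with $\alpha_{nj}\vee\frac12$, we find
\[
d_j-\omega_n=(1+o(1))(\alpha_{nj}-\omega_n)\quad\text{if }\alpha_{nj}\ge\tfrac12,\qquad d_j\le\tfrac12+o(1)\quad\text{otherwise}.
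\]
Thus $(d_j-\omega_n)/\rho\to\theta_j$ in both cases.

For $j\notin J$, divide row $j$ and column $j$ of \eqref{D} by $|(d_j-\omega)/\rho|^{1/2}$. This preserves inertia, and $(1+d_j)\rho/|d_j-\omega|\to0$. The resulting matrix converges to a block diagonal matrix. Its blocks are $I_{r_+}$, a negative identity matrix, and a block indexed by $J$.

\textbf{Step 4. Conclusion.} In the first case $N_W(x)=0$ with high probability, and the block indexed by $J$ is $\Theta-w+\GOE_{|J|}$. It is almost surely invertible. So $N_{A_n}(x)\Rightarrow r_++N_{\Theta+\GOE_{|J|}}(w)$ jointly in $w$. This is Theorem~\ref{T2}.

In the second case the block is $\Theta+F(w)_{JJ}$. It is almost surely invertible, because its determinant is a nonzero polynomial in $\nu_1,\dots,\nu_r$ given the other variables. Hence, jointly in $w$,
\[
N_{A_n}(\fb+h^2w)-r_+\Rightarrow\#\{j:\Lambda_j>w\}+N_{\Theta+F(w)_{JJ}}(0).
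\]
The law on the right depends only on $\Theta$, so it can be identified from one model.

Take Gaussian data, $\Sigma_0=I$, $\tau=|J|+1$ and $\Gamma^\top\Gamma=I+h\Theta$. For fixed $n$ and $p\to\infty$, we have $\fa\to1$, $\fb\to2$, $\tilde\Gamma\to0$ and $W\Rightarrow n^{-1/2}\GOE_n$. The spikes tend to the eigenvalues of $I+h\Theta$. The restriction of $A_n$ to $e^\perp$ converges in law, in a suitable basis, to $n^{-1/2}\GOE_{n-1}+(I+h\Theta)\oplus0$. If $p=p_n$ grows fast enough, this model satisfies our assumptions and has the same limit as \eqref{BV}. This proves Theorem~\ref{T3}.\qed

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{cor}}

For Theorem~\ref{T1}(i), pass to subsequences along which the limits $\theta_j$ exist. If $n^{1/3}(\alpha_{nj}-\fa)\to\infty$, apply Theorem~\ref{T2} with $\omega_n=\alpha_{nj}$. Otherwise apply Theorem~\ref{T3}.

For part (ii) we return to the original data. There are at least $(n-\tau)/2$ disjoint pairs of observations with both members in one group. Test $A_n$ on the normalized difference of the two coordinate vectors of each pair. This shows that $\lambda_1(A_n)$ dominates that many independent copies of
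\[
\mathcal Q/\sqrt{npb_p},\qquad\mathcal Q=\zeta^\top\Sigma_0\zeta-\tr\Sigma_0 .
\]
The coordinates $\zeta_q$ are independent copies of $(z-z')/\sqrt2$, where $z'$ is an independent copy of $z$. They are standardized and also violate \eqref{tail}.

Let $\gamma=\sup\{g\le2:\E|\zeta_1|^{2g}<\infty\}\in[1,2]$. There is a sequence $x\to\infty$ along which
\[
\pi:=\P(\zeta_1^2>x)\ge\max\{cx^{-2},\,x^{-\gamma-o(1)}\}.
\]
Fix $B$, and let $n$ be the largest integer with $np\le\min\{x^2/B^2,1/\pi\}$. Since $p\asymp n^t$, we have $c_B\le np\pi\le1$ for some $c_B>0$, and $p\le x^{\gamma'}$ for some $\gamma'<\gamma$. Choose $g\in[1,2]$ with $g>\gamma'$ and $\E|\zeta_1|^{2g}<\infty$. By the von Bahr--Esseen inequality, the diagonal part of $\mathcal Q$ is $O_P(p^{1/g})=o_P(x)$. The off-diagonal part is $O_P(p^{1/2})=o_P(x)$. The same bounds hold, uniformly in $q$, when coordinate $q$ is removed.

Since $\tr\Sigma_0\ge pb_p/\|\Sigma_0\|$, at least $cp$ diagonal entries of $\Sigma_0$ exceed some $c>0$. Take such an index $q$ and condition on $\zeta_q^2>x$. With probability $1-o(1)$, no other coordinate has square above $x$, and
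\[
\mathcal Q\ge c\zeta_q^2-O_P(|\zeta_q|)-o_P(x)\ge cx/2 .
\]
These events are disjoint for different $q$. So $\P(\mathcal Q\ge cx/2)\ge cp\pi/2\ge c\,c_B/(2n)$. Since $x\ge B\sqrt{np}$, the event $\lambda_1(A_n)\ge c'B$ has probability bounded below along the sequence, with $c'>0$ independent of $B$. This proves (ii).

For Corollary~\ref{cor}, part (i) is immediate from Theorem~\ref{T3}. In part (ii) the hypothesis forces $r_+=\tau-1$. By Theorem~\ref{T3}, each gap $n^{2/3}\{\lambda_j(A_n)-\lambda_{j+1}(A_n)\}$ with $j\ge\tau$ converges in law to a positive finite limit. Apply Theorem~\ref{T2} with $\omega_n=\fa+\frac12\min\{1,\alpha_{n,\tau-1}-\fa\}$. With high probability,
\[
\lambda_{\tau-1}(A_n)-\fb\ge\phi_n(\omega_n)-\fb\ge c(\omega_n-\fa)^2\gg d_nn^{-2/3}.
\]
So $j=\tau-1$ is, with high probability, the largest index that meets the criterion defining $\hat\tau$.\qed

\end{document}
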